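\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cut}{cut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{The Critical Bias of Maker--Breaker Percolation Games on Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In each round of the $(p,q)$-percolation game on an infinite rooted graph, Maker secures $p$ edges and Breaker deletes $q$ edges. Breaker's aim is to leave the root in a finite component. Day and Falgas-Ravry asked whether every vertex-transitive graph has a critical bias, that is, a value of $q/p$ at which the winner changes for all large $p$.

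We show that the answer is yes for all non-amenable transitive graphs, for all transitive graphs of polynomial growth of degree other than two, and for all Cayley graphs of virtually solvable groups of exponential growth. This covers every Cayley graph of every infinite finitely generated linear group that is not virtually $\Z^2$. We also identify the critical bias. On all these graphs the game is asymptotically decided in its first round: if Maker can survive one round with $\varepsilon p$ edges to spare, then she can survive forever. This principle is known to fail on $\Z^2$, where the existence of a critical bias remains open.
\end{abstract}

\section{Introduction}\label{sec: intro}
Fix an infinite connected graph $\Lambda$ with a root $v_0$. This paper is about the following game, due to Day and Falgas-Ravry~\cite{DFR2}.

\begin{definition}[$(p,q)$-percolation game]
At the outset every edge of $\Lambda$ is \emph{unsafe}. In each round, Maker makes $p$ unsafe edges \emph{safe}, and then Breaker deletes $q$ unsafe edges. Breaker wins if after finitely many rounds $v_0$ lies in a finite component of what remains of $\Lambda$. Otherwise Maker wins.
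\end{definition}

The counterpart of the critical probability of percolation theory is the following parameter.

\begin{definition}[Critical bias]
A number $b_\star\geq 0$ is the \emph{critical bias} of $\Lambda$ if, for every $\varepsilon>0$ and all sufficiently large $p$, Maker wins the $(p,q)$-percolation game when $q<(b_\star-\varepsilon)p$ and Breaker wins it when $q>(b_\star+\varepsilon)p$.
\end{definition}

There is no evident way to compare the $(p,q)$-game with the $(2p,2q)$-game, so it is not clear that such a number exists. Day and Falgas-Ravry asked~\cite[Question 5.5]{DFR2} whether it exists for every locally finite vertex-transitive graph. We answer this question for most of the standard families of such graphs. From now on, $\Lambda$ is always infinite, connected, locally finite and vertex-transitive, and $\Delta$ is its degree.

\subsection{Main results}
Our formula for the critical bias comes from the first round of the game. Write $\partial S$ for the set of edges with exactly one endpoint in a vertex set $S$. For a finite set of edges $F$ and an integer $n$, put
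\begin{align*}
\cut(F)&=\min\bigl\{|\partial S|:\ S\text{ finite},\ v_0\in S,\ \partial S\cap F=\emptyset\bigr\},\\
\kappa(n)&=\max\bigl\{\cut(F):\ |F|\leq n\bigr\}.
\end{align*}
Thus Breaker can force a win in the first round of the $(p,q)$-game exactly when $q\geq \kappa(p)$. The sets $F$ are not required to be connected. Taking $S$ to be the component of $v_0$ in $F$ shows that
\begin{equation}\label{eq: kappa bound}
\kappa(n)\leq(\Delta-2)n+\Delta .
\end{equation}
Say that $\Lambda$ has \emph{at least cubic growth} if for some $c>0$ its balls of radius $r$ have at least $cr^3$ vertices, for all $r$.

\begin{theorem}\label{thm: limit}
If $\Lambda$ has at least cubic growth, then the limit $\beta(\Lambda)=\lim_{n\to\infty}\kappa(n)/n$ exists.
\end{theorem}

Our main result is that Breaker gains only $o(p)$ from all the later rounds.

\begin{theorem}\label{thm: main}
Suppose that one of the following holds:
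\begin{enumerate}[(i)]
\item $\Lambda$ has polynomial growth of degree other than $2$;
\item $\Lambda$ is non-amenable;
\item $\Lambda$ is a Cayley graph of a virtually solvable group of exponential growth.
\end{enumerate}
Then $\Lambda$ has a critical bias, and
\[b_\star(\Lambda)=\lim_{n\to\infty}\frac{\kappa(n)}{n}.\]
\end{theorem}

\begin{corollary}\label{cor: linear}
Let $\Gamma$ be an infinite finitely generated linear group, over any field, that is not virtually $\Z^2$. Then every Cayley graph of $\Gamma$ has a critical bias.
\end{corollary}

In many cases the limit can be read off from the generators.

\begin{corollary}\label{cor: explicit}
Let $\Lambda$ be a Cayley graph covered by Theorem~\ref{thm: main}. Suppose that all the generators have infinite order, and that some generator $a$ satisfies $\langle a\rangle\cap\langle s\rangle=\{1\}$ for every generator $s\neq a^{\pm1}$. Then $b_\star(\Lambda)=\Delta-2$.
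\end{corollary}

With the usual generators, this gives $b_\star=2$ for the discrete Heisenberg group and for the Baumslag--Solitar group $BS(1,2)$, $b_\star=4g-2$ for the surface group of genus $g\geq2$, and $b_\star=2d-2$ for $\Z^d$ with $d\geq3$. The critical bias is not a function of the degree alone, however: Remark~\ref{rem: cliques} gives graphs with $b_\star\leq\frac23(\Delta-2)$.

\subsection{Background and discussion}
Biased Maker--Breaker games go back to Chv\'atal and Erd\H{o}s~\cite{CE}. A guiding idea in the subject is the \emph{random graph heuristic}, which predicts that perfect play and random play have the same winner. Percolation games were introduced in~\cite{DFR1,DFR2} to test this idea on infinite graphs, where it suggests that $b_\star=1/\theta_c-1$, with $\theta_c$ the critical probability for bond percolation.

Day and Falgas-Ravry~\cite{DFR2} solved the game on regular and bi-regular trees. On the $\Delta$-regular tree they found that Maker wins exactly when $q\leq(\Delta-2)p$, as the heuristic predicts. On $\Z^2$ they proved that Maker wins when $p\geq2q$ and that Breaker wins when $q\geq2p$, and on $\Z^d$ they proved that Maker wins the $(p,p)$-game when $p<d$. Dvo\v{r}\'ak, Mond and Souza~\cite{DMS1} showed that Breaker wins on $\Z^2$ already when $q\geq(2-\frac1{14}+o(1))p$. In~\cite{DMS2} they studied the game on random boards, and proved that Breaker wins on any transitive graph when $q+1$ exceeds the $p$-th power of the connective constant. They also drew attention to how little is known beyond the plane. We are not aware of any published proof that a critical bias exists on a one-ended transitive graph.

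The result of~\cite{DMS1} shows that degree $2$ has to be excluded from Theorem~\ref{thm: main}. Indeed $\kappa(n)/n\to2$ on $\Z^2$, so there Breaker does gain a constant factor from the later rounds. \emph{We do not settle whether $\Z^2$ has a critical bias.} Our results also show that the agreement with the random graph heuristic on regular trees does not persist. For instance $\theta_c(\Z^d)>1/(2d-1)$, so for $d\geq3$ Maker does strictly better on $\Z^d$ than the heuristic predicts.

The proof of Theorem~\ref{thm: main} has two parts. The first is static. We show that many copies of an optimal first move can be packed around one vertex so that their values of $\cut$ almost add up. This proves Theorem~\ref{thm: limit}, by an approximate superadditivity argument in the spirit of de Bruijn and Erd\H{o}s~\cite{dBE}. It also provides almost optimal first moves of radius $o(p)$, which we call \emph{fans}.

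The second part is dynamic. In every round Maker spends almost all her edges on a new fan, and the remaining $o(p)$ on a path leading to it. Breaker cannot seal off a fan, but he can ignore it and prepare a trap far away, so Maker must choose the positions of her fans with care. This is reminiscent of Conway's Angel problem~\cite{Conway}, a connection noted in~\cite{DFR2}. For graphs of polynomial growth we use a hierarchy of scales modelled on the strategies of Bollob\'as and Leader~\cite{BL} and Kutz~\cite{Kutz} for the Angel in three dimensions. In place of coordinates we use random geodesics, following an idea of Coulhon and Saloff-Coste~\cite{CSC}. In the other two cases we use a potential function, in the tradition of Erd\H{o}s and Selfridge~\cite{ES}.

\subsection{Organisation of the paper}
Section~\ref{sec: tools} collects the facts we need about transitive graphs. In Section~\ref{sec: one round} we prove Theorem~\ref{thm: limit} and construct fans. Maker's strategy for graphs of polynomial growth is in Section~\ref{sec: polynomial}, and her strategy in the other two cases is in Section~\ref{sec: spreading}. We deduce Theorem~\ref{thm: main} and its corollaries in Section~\ref{sec: proofs}, and list some open problems in Section~\ref{sec: conclusion}.

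\subsection{Notation}
Graphs are simple, and Cayley graphs are taken with respect to finite symmetric generating sets. We write $d(x,y)$ for the graph distance, $B(x,r)$ for the set of vertices within distance $r$ of $x$, and $V(r)=|B(x,r)|$. A set of edges \emph{lies in} a set of vertices if all its endpoints do. The graph $\Lambda$ is \emph{non-amenable} if $|\partial S|\geq c|S|$ for some $c>0$ and all finite $S$. In that case $V(r)$ grows exponentially.

The letters $C$ and $c$ denote positive constants that depend only on $\Lambda$ and may change from line to line. During a game, we call a vertex \emph{damaged} if it is an endpoint of a deleted edge. When a strategy prescribes fewer than $p$ new safe edges, Maker chooses the others arbitrarily.

\section{Growth, mass transport and isoperimetry}\label{sec: tools}
If $V(r)$ is bounded by a polynomial, then there is an integer $D\geq1$, the \emph{degree} of growth, such that
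\begin{equation}\label{eq: growth}
cr^D\leq V(r)\leq Cr^D\qquad\text{for all }r\geq1 .
\end{equation}
This follows from work of Gromov, Trofimov, Bass and Guivarc'h; see~\cite[Section~5]{Woess}.

We use the mass transport principle in the following form~\cite{BLPS}, \cite[Chapter~8]{LP}. There is a positive function $\mu$ on the vertices of $\Lambda$ such that the ratios $\mu(x)/\mu(y)$ are preserved by automorphisms and are at most $\Delta$ for adjacent $x,y$, and such that
\begin{equation}\label{eq: mtp}
\sum_y f(x,y)=\sum_y f(y,x)\frac{\mu(y)}{\mu(x)}
\end{equation}
for every non-negative function $f$ with $f(gx,gy)=f(x,y)$ for all automorphisms $g$. The graph is \emph{unimodular} if $\mu$ is constant. By a theorem of Soardi and Woess~\cite{SW}, every amenable transitive graph is unimodular. In particular this holds for graphs of polynomial growth.

Suppose that each vertex $x$ is assigned a random finite set of vertices $Y_x$. We call the family \emph{equivariant} if $g(Y_x)$ has the same law as $Y_{g(x)}$ for every automorphism $g$.

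\begin{lemma}\label{lem: transport}
Let $(Y_x)$ be an equivariant family such that $|Y_x|\leq s$ and $\mu(z)\leq K\mu(x)$ for all $z\in Y_x$. Then for every finite set of vertices $Q$,
\[\sum_x \E|Y_x\cap Q|\leq Ks|Q| .\]
In a unimodular graph we may take $K=1$.
\end{lemma}
\begin{proof}
Let $f(x,z)$ be the probability that $z\in Y_x$. By~\eqref{eq: mtp}, every vertex $z$ satisfies $s\geq\sum_x f(z,x)\geq K^{-1}\sum_x f(x,z)$. Now sum over $z\in Q$.
\end{proof}

Two equivariant families will be used. A \emph{random geodesic of range $\rho$} from $x$ is obtained by choosing a uniformly random $z\in B(x,\rho)$ and then a uniformly random geodesic from $x$ to $z$. Next, let $A$ be a finite set of vertices and let $a\in A$. The automorphisms taking $a$ to $x$ have finitely many restrictions to $A$. Choose one of these restrictions uniformly at random. We call the image of $A$ a \emph{random copy of $(A,a)$ at $x$}.

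The next lemma and its proof are due to Coulhon and Saloff-Coste~\cite{CSC} in the case of groups.

\begin{lemma}\label{lem: iso}
If $\Lambda$ has at least cubic growth, then $|\partial S|\geq c|S|^{2/3}$ for every finite set of vertices $S$.
\end{lemma}
\begin{proof}
This is clear if $\Lambda$ is non-amenable, so we may assume that it is unimodular. Let $S$ be non-empty, and choose $\rho\leq C|S|^{1/3}$ with $V(\rho)\geq2|S|$. Let $Q$ be the set of vertices of $S$ with a neighbour outside $S$. A random geodesic of range $\rho$ from a vertex of $S$ meets $Q$ with probability at least $1/2$. So Lemma~\ref{lem: transport} gives $|S|/2\leq(\rho+1)|Q|\leq(\rho+1)|\partial S|$.
\end{proof}

\section{The first round}\label{sec: one round}
Throughout this section $\Lambda$ has at least cubic growth. We make no attempt to optimise the exponents.

\subsection{Adding cuts and a proof of Theorem~\ref{thm: limit}}
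We would like to combine $k$ optimal sets of $n$ edges into one set whose cut is about $k$ times as large. We can afford only $o(n)$ edges to attach each copy, whereas a copy may have diameter of order $n$. So the copies cannot be kept far apart. Instead we certify the cut of each copy by a small system of paths, and use mass transport to make these systems almost disjoint.

\begin{lemma}\label{lem: gluing}
Let $n$ be sufficiently large and let $1\leq k\leq n^{0.1}$. Then there is a set of edges $F$ lying in $B(v_0,3n)$ with
\[|F|\leq k(n+3n^{0.9})\qquad\text{and}\qquad \cut(F)\geq k\bigl(\kappa(n)-Cn^{0.95}\bigr).\]
\end{lemma}
\begin{proof}
Write $\kappa=\kappa(n)$, so that $\kappa\leq\Delta n$ by~\eqref{eq: kappa bound}. Choose $F_0$ with $|F_0|\leq n$ and $\cut(F_0)=\kappa$. Set $\ell=\lfloor n^{0.9}\rfloor$. Set $t=\lceil n^{0.6}\rceil$ if $\Lambda$ is unimodular, and $t=\lceil n^{0.2}\rceil$ if it is not.

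\medskip\noindent\textbf{Step 1: a certificate for the cut.}
Give the edges of $F_0$ infinite capacity and all other edges capacity $1$. By the max-flow min-cut theorem there are $\kappa$ paths from $v_0$ to the complement of $B(v_0,n+t)$, no two of which share an edge outside $F_0$. Call the edges outside $F_0$ \emph{marked}. Each path has at least $t$ marked edges, and we stop it just after the $t$-th one. Let $H$ be the union of these shortened paths, and $A$ its vertex set. Then $A\subseteq B(v_0,n+t)$ and $|A|\leq\kappa t+n+1\leq Cn^{1.6}$.

\medskip\noindent\textbf{Step 2: placing one copy.}
We find a set $F_1$ of at most $n+2n^{0.9}$ edges of $H$, containing all its unmarked edges, and a vertex $a$ joined to $v_0$ by edges of $F_1$, with the following property.
\begin{itemize}
\item[($*$)] For every set $Q$ of at most $k|A|$ vertices, there is an automorphism $g$ with $g(a)\in B(v_0,\ell)$ and $|g(A)\cap Q|\leq Cn^{0.6}$.
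\end{itemize}
If $\Lambda$ is unimodular, let $F_1$ consist of the unmarked edges of $H$ and let $a=v_0$. Take a random copy of $(A,a)$ at a uniformly random vertex of $B(v_0,\ell)$. By Lemma~\ref{lem: transport}, the expected size of its intersection with $Q$ is at most
\[\frac{k|A|^2}{V(\ell)}\leq Ckn^{3.2-2.7}\leq Cn^{0.6}.\]
This gives ($*$).

Now suppose that $\Lambda$ is not unimodular, and hence is non-amenable. Call a component of the unmarked edges of $H$ \emph{large} if it has more than $n^{0.3}$ edges. There are at most $n^{0.7}$ large components. For each of them, select one of our $\kappa$ paths that meets it. Let $F_1$ consist of the unmarked edges of $H$ and the marked edges of the selected paths, so that $|F_1|\leq n+tn^{0.7}\leq n+2n^{0.9}$. Let $A'$ be the vertex set of the component of $v_0$ in $F_1$, and choose $a\in A'$ to maximise $\mu$.

All large components lie in $A'$. So every vertex of $A$ can be reached from $A'$ using at most $t$ marked edges and at most $t+1$ stretches of at most $n^{0.3}$ unmarked edges. It is therefore within distance $n^{0.6}$ of $A'$, and it follows that $\mu\leq\Delta^{n^{0.6}}\mu(a)$ on $A$. For a random copy of $(A,a)$ chosen as before, Lemma~\ref{lem: transport} bounds the expected size of the intersection with $Q$ by $\Delta^{n^{0.6}}k|A|^2/V(\ell)$. This is less than $1$, since $V$ grows exponentially. Again ($*$) holds.

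\medskip\noindent\textbf{Step 3: combining the copies.}
Use ($*$) to choose automorphisms $g_1,\dots,g_k$ in turn, taking $Q$ to be $Q_i=\bigcup_{j<i}g_j(A)$ at the $i$-th step. Let $F$ be the union of the sets $g_i(F_1)$ and of a geodesic from $v_0$ to each $g_i(a)$. Then $|F|\leq k(n+3n^{0.9})$, and $F$ lies in $B(v_0,\ell+2n+2t)\subseteq B(v_0,3n)$.

Each $g_i$ carries our $\kappa$ paths, with their marked edges, to $\kappa$ paths starting at $g_i(v_0)$. Discard such a path if one of its marked edges has an endpoint in $Q_i$. Each vertex of $g_i(A)\cap Q_i$ accounts for at most $\Delta$ discarded paths. So at least $k(\kappa-Cn^{0.6})$ paths remain in all, and their sets of marked edges are pairwise disjoint.

Let $S$ be a finite set with $v_0\in S$ and $\partial S\cap F=\emptyset$. We may assume that $|\partial S|\leq\Delta kn$, as otherwise $|\partial S|\geq k\kappa$. The set $S$ contains every $g_i(v_0)$. Since the unmarked edges of our paths belong to $F$, each remaining path either lies in $S$ or has a marked edge in $\partial S$. At most $\Delta|S|/t$ of them lie in $S$.

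In the unimodular case, Lemma~\ref{lem: iso} gives $|S|\leq C(kn)^{3/2}$, so that $\Delta|S|/t\leq Ckn^{0.95}$. In the other case, non-amenability gives $|S|\leq Ckn$, so that $\Delta|S|/t\leq Ckn^{0.8}$. Either way, $|\partial S|\geq k(\kappa-Cn^{0.95})$.
\end{proof}

The next proposition contains Theorem~\ref{thm: limit}.

\begin{proposition}\label{prop: limit}
The limit $\beta=\lim_{n\to\infty}\kappa(n)/n$ exists. Moreover, for every $\varepsilon>0$ and all sufficiently large $N$, there is a set $F$ of at most $N$ edges lying in $B(v_0,N^{0.92})$ with $\cut(F)\geq(\beta-\varepsilon)N$.
\end{proposition}
\begin{proof}
Write $\beta_n=\kappa(n)/n$, which is at most $\Delta$ for large $n$. Let $N$ be large, let $N^{0.91}\leq n\leq N^{0.96}$, and put $k=\lfloor N/(n+3n^{0.9})\rfloor$. Then $1\leq k\leq N^{0.09}\leq n^{0.1}$ and $N-CN^{0.96}\leq kn\leq N$. Lemma~\ref{lem: gluing} gives a set $F$ of at most $N$ edges lying in $B(v_0,3n)$ with
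\begin{equation}\label{eq: step}
\cut(F)\geq N\bigl(\beta_n-CN^{-0.04}\bigr).
\end{equation}
In particular $\beta_N\geq\beta_n-CN^{-0.04}$.

Now fix a large $n_0$ and let $N\geq n_0^2$. The intervals $[1.05^j,1.09^j]$ with $j\geq2$ cover $[2,\infty)$. So we can write $N=n_0^{\lambda^j}$ with $j\in\mathbb N$ and $1.05\leq\lambda\leq1.09$. Put $n_i=\lceil n_0^{\lambda^i}\rceil$. Then $n_{i+1}^{0.91}\leq n_i\leq n_{i+1}^{0.96}$ for every $i$, and hence
\[\beta_N\geq\beta_{n_0}-C\sum_{i\geq1}n_0^{-0.04\cdot1.05^i}.\]
The sum tends to $0$ as $n_0\to\infty$. It follows that $\liminf\beta_n\geq\limsup\beta_n$, so the limit exists. For the last assertion, apply~\eqref{eq: step} with $n=\lceil N^{0.91}\rceil$.
\end{proof}

\subsection{Fans}
For the rest of the paper, given $p$, we set
\[r=\lceil p^{0.92}\rceil\qquad\text{and}\qquad w=8\lceil p^{0.99}\rceil .\]
The number $r$ bounds the radius of a fan, and $w$ is the scale on which Maker travels in one round.

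\begin{definition}[Fan]
A \emph{$(p,q)$-fan} is a set of edges $F$ lying in $B(v_0,r)$ with $|F|\leq p-p^{0.995}$ and $\cut(F)\geq q+w$.
\end{definition}

Applying Proposition~\ref{prop: limit} with $N=\lfloor p-p^{0.995}\rfloor$, we obtain the following.

\begin{corollary}\label{cor: fans}
Let $\varepsilon>0$. If $p$ is sufficiently large and $q\leq(\beta-\varepsilon)p$, then there is a $(p,q)$-fan.
\end{corollary}

Note that if a $(p,q)$-fan exists and $p$ is large, then $q+w\leq\Delta p$ by~\eqref{eq: kappa bound}. The point of a fan is that, whatever Breaker does to it, Maker retains cheap access to a great many vertices.

\begin{lemma}\label{lem: escape}
Let $p$ be sufficiently large, let $F$ be a $(p,q)$-fan, let $g$ be an automorphism and let $u=g(v_0)$. Let $X$ be a set of edges disjoint from $g(F)$, at most $q+w/2$ of which have an endpoint in $B(u,2r)$. Let $S$ be the set of vertices that can be reached from $u$ by a path that avoids $X$ and has at most $r$ edges outside $g(F)$. Then $S\subseteq B(u,2r)$ and $|S|\geq cr^3$.
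\end{lemma}
\begin{proof}
For $0\leq i\leq r$, define $S_i$ in the same way as $S$, but allowing only $i$ edges outside $g(F)$. Since $g(F)$ lies in $B(u,r)$, we have $S_i\subseteq B(u,r+i)$. Also $u\in S_i$ and $\partial S_i\cap g(F)=\emptyset$, so $|\partial S_i|\geq q+w$. For $i<r$, every edge of $\partial S_i\setminus X$ has an endpoint in $S_{i+1}\setminus S_i$. Together with Lemma~\ref{lem: iso}, this gives
\[\Delta\bigl(|S_{i+1}|-|S_i|\bigr)\geq\max\bigl\{w/2,\ c|S_i|^{2/3}-\Delta p\bigr\}.\]
By the first bound, $|S_i|$ exceeds $(2\Delta p/c)^{3/2}$ after at most $Cp^{3/2}/w\leq r/2$ steps. From then on, the second bound shows that $|S_i|^{1/3}$ increases by at least a positive constant at each step.
\end{proof}

\section{Graphs of polynomial growth}\label{sec: polynomial}
Throughout this section $\Lambda$ has polynomial growth of degree $D\geq3$. Our goal is the following.

\begin{proposition}\label{prop: polynomial}
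If $p$ is sufficiently large and there is a $(p,q)$-fan, then Maker wins the $(p,q)$-percolation game on $\Lambda$.
\end{proposition}

Here is an outline of the strategy. At the scale $w$ it takes about $w^{D-1}$ deleted edges to obstruct a typical geodesic, and this is far more than $p$. So Maker can move freely in any region of that size which contains only $O(p)$ damaged vertices. To remain in such regions she repeats the argument at every larger scale, treating heavily damaged regions at one scale as obstacles at the next.

\subsection{Open vertices}
\begin{definition}
Let $Z$ be a set of vertices and $\rho$ a positive integer. A vertex $x$ is \emph{$(Z,\rho)$-open} if all but fewer than $V(\rho)/2$ of the vertices of $B(x,2\rho)$ are joined to $x$ by a geodesic disjoint from $Z$.
\end{definition}

An open vertex clearly stays open if $Z$ is replaced by a subset.

\begin{lemma}\label{lem: open}
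\begin{enumerate}[(i)]
\item If $x$ and $x'$ are $(Z,\rho)$-open and $d(x,x')\leq\rho$, then they are joined by a path of length at most $3\rho$ disjoint from $Z$.
\item Let $W$ be a set of vertices, let $0\leq\sigma\leq\rho$ be integers with $\rho\geq1$, and let $\theta>0$. Put $Z=\{x:\ |W\cap B(x,\sigma)|\geq\theta\}$. Then for every vertex $y$, the number of vertices in $B(y,\rho)$ that are not $(Z,\rho)$-open is at most
\[C\rho(\sigma+1)^{D-1}\,\frac{|W\cap B(y,4\rho)|}{\theta}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the ball $B(x,\rho)$ is contained in both $B(x,2\rho)$ and $B(x',2\rho)$. So one of its vertices is joined to both $x$ and $x'$ by geodesics disjoint from $Z$.

For (ii), let $Y_x$ be the set of vertices within distance $\sigma$ of a random geodesic of range $2\rho$ from $x$. It is covered by the balls of radius $2\sigma$ about every $(\sigma+1)$-th vertex of the geodesic, so $|Y_x|\leq C\rho(\sigma+1)^{D-1}$. If $x$ is not open, then by~\eqref{eq: growth} the geodesic meets $Z$ with probability at least $V(\rho)/(2V(2\rho))\geq c$. When it does, $|Y_x\cap W|\geq\theta$. Finally, $Y_x\subseteq B(y,4\rho)$ for $x\in B(y,\rho)$. The bound now follows from Lemma~\ref{lem: transport} with $Q=W\cap B(y,4\rho)$.
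\end{proof}

\subsection{Choosing a route}
\begin{lemma}\label{lem: route}
Suppose that a set of vertices $W$ is initially empty, and that an adversary adds at most $2\Delta p$ vertices to it in each round. Then Maker can choose a vertex $y_i$ at the start of each round $i$ in such a way that:
\begin{enumerate}[(i)]
\item $y_1=v_0$, and $d(y_i,y_{i+1})\leq w/2$ for every $i$;
\item $|W\cap B(y_i,4w)|\leq Cp$ throughout round $i$;
\item the sequence $(y_i)$ is unbounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R\geq4$ be a large integer depending only on $\Lambda$, and let $M=6R$. For $k\geq0$ put
\[w_k=R^kw,\qquad\theta_k=2\Delta pM^{k+1},\qquad L_k(x)=|W\cap B(x,4w_k)| .\]
The value of $L_k(x)$ changes with time. Divide the rounds into consecutive \emph{$k$-blocks} of $M^k$ rounds. For $k\geq1$, each $k$-block consists of $M$ consecutive $(k-1)$-blocks, its \emph{children}, and at most $\theta_{k-1}$ vertices are added to $W$ in the course of it.

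Maker gives every block a \emph{target} vertex, and $y_i$ is the target of the $0$-block formed by round $i$. She ensures that every $k$-block, with target $y$ say, has the following properties.
\begin{enumerate}[(a)]
\item The target of the preceding $k$-block, if there is one, is within distance $w_k/2$ of $y$.
\item We have $L_k(y)\leq3\theta_k$ throughout the block.
\item If $k\geq1$, then the target of the last child lies in $B(y,w_k/4)$ and is $(Z,w_k)$-open, where $Z=\{x:\ L_{k-1}(x)\geq\theta_{k-1}\}$ is evaluated at the start of the block.
\end{enumerate}

\medskip\noindent\textbf{First blocks.}
For each $k$, the first $k$-block has target $v_0$. For $k\geq1$, the targets of its children are fixed in advance. They start at $v_0$ and move along a geodesic of length $w_k/4$ in steps of at most $w_{k-1}/2$, finishing at its far end. The children satisfy (a). They satisfy (b) because $|W|\leq\theta_{k-1}$ throughout the first $k$-block. That block satisfies (c) because $Z$ is empty when it starts.

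\medskip\noindent\textbf{Later blocks.}
For any other $k$-block with $k\geq1$, Maker chooses the targets of the children when the block starts. Only finitely many such blocks start at once, and she deals with them in decreasing order of $k$. So the block's own target $y$ is already known and satisfies (a) and (b).

Let $Z$ be as in (c). Apply Lemma~\ref{lem: open}(ii) with $\rho=w_k$, $\sigma=4w_{k-1}$ and $\theta=\theta_{k-1}$. By (b), the number of vertices of $B(y,w_k)$ that are not $(Z,w_k)$-open is at most
\[Cw_k\,w_{k-1}^{D-1}\,\frac{3\theta_k}{\theta_{k-1}}\leq CR^{2-D}w_k^D,\]
where $C$ does not depend on $R$. Since $D\geq3$, this is less than $V(w_k/4)$ if $R$ is large enough. So Maker can choose a $(Z,w_k)$-open vertex $z\in B(y,w_k/4)$.

Let $z'$ be the target of the last child of the preceding $k$-block. By (a) and (c), we have $d(z',z)\leq w_k$. Let $Z'$ be the set of vertices $x$ that currently satisfy $L_{k-1}(x)\geq2\theta_{k-1}$. Every such $x$ already satisfied $L_{k-1}(x)\geq\theta_{k-1}$ at the start of the preceding $k$-block. Hence both $z'$ and $z$ are $(Z',w_k)$-open. By Lemma~\ref{lem: open}(i), there is a path from $z'$ to $z$ disjoint from $Z'$, of length at most $3w_k=Mw_{k-1}/2$.

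Maker takes the target of the $j$-th child to be the vertex $jw_{k-1}/2$ steps along this path, or $z$ if the path is shorter than that. Then the children satisfy (a), and the block satisfies (c). The children also satisfy (b), since at their targets $L_{k-1}$ is now below $2\theta_{k-1}$ and grows by at most $\theta_{k-1}$ during the block.

\medskip
Parts (i) and (ii) of the lemma are (a) and (b) for $k=0$. For (iii), recall that the last child of the first $k$-block has its target at distance $w_k/4$ from $v_0$. Applying (c) repeatedly, we find that $y_{M^k}$ is within distance $(w_1+\dots+w_{k-1})/4\leq w_k/8$ of that target. So $d(v_0,y_{M^k})\geq w_k/8$.
\end{proof}

\subsection{Maker's strategy}
\begin{proof}[Proof of Proposition~\ref{prop: polynomial}]
Let $F$ be a $(p,q)$-fan, and let $W$ be the set of damaged vertices. This set gains at most $2q\leq2\Delta p$ vertices in each round, so Maker can choose vertices $y_i$ as in Lemma~\ref{lem: route}. She maintains the following invariant.
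\begin{quote}
At the end of round $i$ there is a $(W,w)$-open vertex $x_i\in B(y_i,w/4)$, joined to $v_0$ by a path with no deleted edges and at most $r$ unsafe edges.
\end{quote}
It holds before the first round, with $x_0=y_0=v_0$. Consider round $i\geq1$, and write $y=y_i$. Throughout the round we have $|W\cap B(y,4w)|\leq Cp$. So Lemma~\ref{lem: open}(ii), with $\sigma=0$ and $\theta=1$, shows that throughout the round
\begin{equation}\label{eq: few closed}
\text{at most $Cpw$ vertices of $B(y,w)$ are not $(W,w)$-open.}
\end{equation}

We claim that at the start of the round there is an automorphism $g$, with $u=g(v_0)\in B(y,w/8)$, such that:
\begin{enumerate}[(1)]
\item $u$ is $(W,w)$-open;
\item no edge of $g(F)$ has a damaged endpoint;
\item $|W\cap B(u,2r)|\leq w/(2\Delta)$.
\end{enumerate}
Indeed, let $A$ consist of $v_0$ and the endpoints of the edges of $F$. Take a random copy of $(A,v_0)$ at a uniformly random vertex $u\in B(y,w/8)$. By~\eqref{eq: few closed}, condition (1) fails with probability at most $Cp/w^2$. By Lemma~\ref{lem: transport}, condition (2) fails with probability at most $Cp^2/w^3$. The same lemma, applied to the balls $B(x,2r)$, gives
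\[\E|W\cap B(u,2r)|\leq Cp(r/w)^D\leq Cp^{0.79},\]
so condition (3) fails with probability at most $Cp^{0.79}/w$. All three bounds tend to $0$, which proves the claim.

We have $d(x_{i-1},u)\leq w/4+w/2+w/8\leq w$. By Lemma~\ref{lem: open}(i), there is a path of length at most $3w$ from $x_{i-1}$ to $u$ with no damaged vertices. Maker makes safe this path, the path from $v_0$ to $x_{i-1}$, and the set $g(F)$. This takes at most $3w+r+|F|\leq p$ edges.

Let $X$ be the set of all deleted edges after Breaker's reply. It is disjoint from $g(F)$, and by (3) at most $q+w/2$ of its edges have an endpoint in $B(u,2r)$. Lemma~\ref{lem: escape} provides a set $S\subseteq B(u,2r)\subseteq B(y,w/4)$ with $|S|\geq cp^{2.76}$. Each vertex of $S$ is joined to $v_0$ by a path with no deleted edges and at most $r$ unsafe edges. Since $pw=O(p^{1.99})$, it follows from~\eqref{eq: few closed} that some vertex of $S$ is $(W,w)$-open. We take this vertex to be $x_i$, and the invariant is restored.

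At the end of any round $i$, the component of $v_0$ contains $x_j$ for every $j\geq i$, because deleted edges never return. By Lemma~\ref{lem: route}(iii) this component is infinite, so Maker wins.
\end{proof}

\section{Non-amenable graphs and solvable groups}\label{sec: spreading}
In the remaining cases Maker can be guided by a single Markov chain. The chain need not be reversible, nor invariant under automorphisms. This freedom is what allows us to treat some amenable graphs.

\begin{definition}
The graph $\Lambda$ is \emph{spreading} if there is a doubly stochastic transition matrix $P$ on its vertices, together with constants $J\in\mathbb N$ and $0<\gamma<1$, such that:
\begin{enumerate}[(i)]
\item $P(x,y)=0$ when $d(x,y)>J$, and $P(x,y)\geq c$ when $x$ and $y$ are adjacent;
\item $P^n(x,y)\leq C\gamma^n$ for all $x$, $y$ and $n$.
\end{enumerate}
\end{definition}

For a spreading graph we fix such a chain once and for all, so that our constants may depend on it. Condition (ii) gives $V(Jn)\geq c\gamma^{-n}$. Hence spreading graphs have at least cubic growth, and the results of Section~\ref{sec: one round} apply to them.

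\subsection{Maker's strategy}
\begin{proposition}\label{prop: spreading}
Suppose that $\Lambda$ is spreading. If $p$ is sufficiently large and there is a $(p,q)$-fan, then Maker wins the $(p,q)$-percolation game on $\Lambda$.
\end{proposition}
\begin{proof}
Put $\lambda=\gamma^{-1/2}$ and $G=\sum_{n\geq0}\lambda^nP^n$. Since $P$ is doubly stochastic, for every vertex $v$ and every finite non-empty set $S$ we have
\begin{equation}\label{eq: green}
\sum_{x\in S}G(x,v)\leq\sum_{n\geq0}\gamma^{-n/2}\min\{1,C\gamma^n|S|\}\leq C|S|^{1/2}.
\end{equation}
At any point of the game, let $W^+$ be the set of vertices within distance $J$ of a damaged vertex, and define the \emph{danger} at $x$ to be
\[\Phi(x)=\sum_{v\in W^+}G(x,v).\]
The chain started at $x$ visits $W^+$ with probability at most $\Phi(x)$. In particular $\Phi\geq1$ on $W^+$. We also have $P\Phi\leq\Phi/\lambda$. It follows that there is a constant $K\geq1$ with $\Phi(x')\leq K\Phi(x)$ whenever $x$ and $x'$ are adjacent.

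Let $F$ be a $(p,q)$-fan. Maker maintains the following invariant, which holds initially with $x=v_0$.
\begin{quote}
At the end of each round there is a vertex $x$ with $\Phi(x)\leq1/4$, joined to $v_0$ by a path with no deleted edges and at most $r$ unsafe edges.
\end{quote}
This is enough for her to win. Indeed, the chain started at $x$ almost surely leaves every finite set, and with probability at least $3/4$ it never visits $W^+$. If we join its consecutive positions by geodesics, we then obtain an unbounded walk from $x$ with no damaged vertices.

To play a round, consider $w$ steps of the chain from $x$. They meet $W^+$ with probability at most $1/4$. The expected danger at the final position is at most $\lambda^{-w}/4$. So some trajectory avoids $W^+$ and ends at a vertex $u$ with $\Phi(u)\leq\lambda^{-w}$. It yields a path of length at most $Jw$ from $x$ to $u$ with no damaged vertices. Since $r=o(w)$, we have
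\[\Phi\leq K^{2r}\lambda^{-w}\leq1/8\qquad\text{on }B(u,2r).\]
In particular this ball contains no damaged vertex. Let $g$ be an automorphism with $g(v_0)=u$. Maker makes safe the path from $v_0$ to $x$, the path from $x$ to $u$, and the set $g(F)$. This takes at most $r+Jw+|F|\leq p$ edges.

After Breaker's reply, Lemma~\ref{lem: escape} provides a set $S\subseteq B(u,2r)$ with $|S|\geq cp^{2.76}$. Each of its vertices is joined to $v_0$ by a path with no deleted edges and at most $r$ unsafe edges. The reply adds at most $2qV(J)\leq Cp$ vertices to $W^+$. By~\eqref{eq: green}, it raises the average danger on $S$ by at most $Cp|S|^{-1/2}\leq Cp^{-0.38}\leq1/8$. So some vertex of $S$ has danger at most $1/4$, and the invariant is restored.
\end{proof}

\subsection{Which graphs are spreading}
Every non-amenable graph is spreading. Indeed, the simple random walk on it has spectral radius less than $1$, by a theorem of Kesten and Dodziuk; see~\cite[Chapter~6]{LP}. On an amenable graph the simple random walk never satisfies (ii), so for solvable groups we add a drift.

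Write $\mathrm{Aff}(\mathbb K)$ for the group of maps $z\mapsto az+b$ with $a,b$ in a field $\mathbb K$ and $a\neq0$. We call $a$ the \emph{multiplier} and $b$ the \emph{translation part} of such a map. We use two algebraic facts.
\begin{itemize}
\item (Groves~\cite{Groves}; see Breuillard~\cite{Breuillard} for this formulation.) A finitely generated solvable group that is not virtually nilpotent has a finite-index subgroup with a homomorphism to some $\mathrm{Aff}(\mathbb K)$ whose image is not virtually nilpotent.
\item (Tits~\cite[Lemma~4.1]{Tits}.) If $\mathbb K$ is a finitely generated field and $\alpha\in\mathbb K^*$ has infinite order, then there is an absolute value on $\mathbb K$ with $|\alpha|\neq1$.
\end{itemize}
The next proof is a probabilistic version of the standard way of finding free subsemigroups from these facts, as in~\cite{Breuillard}.

\begin{lemma}\label{lem: solvable}
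Every Cayley graph of a virtually solvable group $\Gamma$ of exponential growth is spreading.
\end{lemma}
\begin{proof}
The group $\Gamma$ is not virtually nilpotent. So it has a finite-index subgroup $\Gamma_0$ with a homomorphism $\pi:\Gamma_0\to\mathrm{Aff}(\mathbb K)$ whose image is not virtually nilpotent. As $\Gamma_0$ is finitely generated, we may take $\mathbb K$ to be finitely generated. The multipliers form a finitely generated abelian group. This group is infinite, since otherwise $\pi(\Gamma_0)$ would be virtually abelian.

Hence there are an absolute value on $\mathbb K$ and an element $h_0\in\Gamma_0$ such that the multiplier $\alpha$ of $\pi(h_0)$ satisfies $|\alpha|<1$. The group $\pi(\Gamma_0)$ is not abelian, so one of its elements moves the fixed point of $\pi(h_0)$. Conjugating, we obtain $h_1\in\Gamma_0$ such that $\pi(h_1)$ has the same multiplier as $\pi(h_0)$ and a different translation part.

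Fix coset representatives $\tau_1,\dots,\tau_m$, so that each vertex has a unique expression $h\tau_j$ with $h\in\Gamma_0$. Let $\eta>0$ be small, and define a chain as follows. With probability $\eta$ it takes a step of the simple random walk. Otherwise it takes a \emph{drift step}, from $h\tau_j$ to $hh_\epsilon\tau_j$, where $\epsilon\in\{0,1\}$ is a fair random bit. The transition matrix is an average of permutation matrices, so it is doubly stochastic. It clearly satisfies (i).

To check (ii), run the chain for $n$ steps from any vertex, and let $I$ be the set of times of the drift steps. Condition on $I$ and on the generators used at the other steps. The $\Gamma_0$-coordinate is multiplied on the right by a product $s_1\cdots s_n$, where $s_i=h_{\epsilon_i}$ for $i\in I$. Drift steps do not change the coset. So the elements $s_i$ with $i\notin I$ are determined by the conditioning, and they come from a finite set independent of $\eta$.

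Write $\pi(s_i)$ as $z\mapsto a_iz+b_i$, and put $A_i=a_1\cdots a_{i-1}$. The translation part of $\pi(s_1\cdots s_n)$ is $\sum_iA_ib_i$, and the $A_i$ do not depend on the bits $\epsilon_i$. Let $\xi_i=-\log|A_i|$. A drift step increases $\xi_i$ by $\delta=-\log|\alpha|>0$, and any other step changes it by at most some constant $\delta'$. Choose $\eta$ so small that $(1-2\eta)\delta-4\eta\delta'\geq\delta/2$.

By Chernoff's bound, except with probability $e^{-cn}$, at most $2\eta n$ steps are not drift steps. Suppose that this is so. Then $\xi_{n+1}\geq(1-2\eta)\delta n-2\eta\delta'n$. The steps outside $I$ cover at most $2\eta\delta'n$ of the interval $[0,\xi_{n+1}]$. Hence the union of the intervals $[\xi_i,\xi_i+\delta]$ with $i\in I$ has length at least $\delta n/2$. We can therefore choose $I'\subseteq I$ with $|I'|\geq cn$ such that the numbers $\xi_i$ with $i\in I'$ differ pairwise by at least $\log3$.

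By the triangle inequality, no non-empty signed sum of the $A_i$ with $i\in I'$ is zero. So once the bits outside $I'$ are fixed, different values of the bits in $I'$ give different translation parts, and hence different final positions. Thus $P^n(x,y)\leq e^{-cn}+2^{-cn}$ for all $x$ and $y$, as required.
\end{proof}

\section{Proofs of the main results}\label{sec: proofs}
\begin{proof}[Proof of Theorem~\ref{thm: main}]
Suppose first that $\Lambda$ has polynomial growth of degree $1$. Then $|\partial B(v_0,\rho)|\leq C$ for infinitely many $\rho$. These boundaries are pairwise disjoint, so every finite set of edges misses one of them. Hence $\kappa$ is bounded, and Breaker wins in the first round whenever $q\geq C$. Both the critical bias and the limit are $0$.

In all other cases $\Lambda$ has at least cubic growth, and $\beta=\lim\kappa(n)/n$ exists by Proposition~\ref{prop: limit}. Let $\varepsilon>0$ and let $p$ be large. If $q>(\beta+\varepsilon)p$, then $q\geq\kappa(p)$ and Breaker wins in the first round. If $q<(\beta-\varepsilon)p$, then there is a $(p,q)$-fan by Corollary~\ref{cor: fans}. In case (i), Maker then wins by Proposition~\ref{prop: polynomial}. In cases (ii) and (iii) the graph is spreading, and she wins by Proposition~\ref{prop: spreading}.
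\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: linear}]
By the Tits alternative~\cite{Tits}, the group $\Gamma$ either contains a non-abelian free group or is virtually solvable. In the first case its Cayley graphs are non-amenable. In the second case, by the theorems of Milnor~\cite{Milnor} and Wolf~\cite{Wolf}, it either has exponential growth or is virtually nilpotent. A virtually nilpotent group has polynomial growth, and by the Bass--Guivarc'h formula the degree is $2$ only if the group is virtually $\Z^2$. So Theorem~\ref{thm: main} applies in every case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: explicit}]
Take $v_0=1$, and let $F$ be the path $1,a,\dots,a^n$. For $0\leq i\leq n$ and each generator $s\neq a^{\pm1}$, consider the ray $a^i,a^is,a^is^2,\dots$. The cosets $a^i\langle s\rangle$ are distinct for distinct $i$, so these $(\Delta-2)(n+1)$ rays are pairwise edge-disjoint. Each of them leaves every finite set containing $F$. Hence $\kappa(n)\geq(\Delta-2)(n+1)$. Together with~\eqref{eq: kappa bound}, this shows that $\kappa(n)/n\to\Delta-2$.
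\end{proof}

\begin{remark}\label{remark-placeholder}\label{rem: cliques}
For $\Delta\geq3$, let $\Lambda$ be the Cayley graph of the free product $(\Z/\Delta\Z)*(\Z/2\Z)$ with respect to all non-trivial elements of the factors. It is a non-amenable graph in which cliques of order $\Delta$ are arranged as a tree and joined by a perfect matching of bridges. Suppose that $F$ has $n$ edges, $j$ of which are bridges. Cutting around whole cliques gives $\cut(F)\leq(\Delta-2)j+\Delta$. On the other hand, since the bridges form a matching, the component of $v_0$ in $F$ has at most $2(n-j)+1$ edges. Cutting around it gives $\cut(F)\leq(\Delta-2)(2(n-j)+1)+\Delta$. As $\min\{j,2(n-j)\}\leq2n/3$, Theorem~\ref{thm: main} yields $b_\star(\Lambda)\leq\frac23(\Delta-2)$.
\end{remark}

\section{Concluding remarks and open questions}\label{sec: conclusion}
Two kinds of transitive graph are not fully covered by Theorem~\ref{thm: main}. The first is the graphs of quadratic growth, among them $\Z^2$. In the plane, a wall across Maker's route costs Breaker an amount comparable to what the journey costs her. This defeats both Lemma~\ref{lem: gluing} and Lemma~\ref{lem: route}, and by~\cite{DMS1} our formula is false on $\Z^2$. The question of Day and Falgas-Ravry on the existence of a critical bias for $\Z^2$~\cite[Question 5.1]{DFR2} therefore needs a different approach.

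The second is the amenable graphs of superpolynomial growth. Theorem~\ref{thm: limit} applies to them, so fans are available, and Proposition~\ref{prop: spreading} settles those that are spreading. For the others, such as the Cayley graphs of groups of intermediate growth, we lack only a way for Maker to choose her route.

\begin{question}
Is $b_\star(\Lambda)=\beta(\Lambda)$ for every transitive graph of at least cubic growth?
\end{question}

Next, let $q_\star(p)$ be the least $q$ for which Breaker wins the $(p,q)$-game. Theorem~\ref{thm: main} says that $\kappa(p)-q_\star(p)=o(p)$. On the $\Delta$-regular tree this difference equals $\Delta-1$, by~\cite{DFR2}. Our strategies give up a power of $p$, because they make no use of the edges that lead off the path to the next fan.

\begin{question}
Is $\kappa(p)-q_\star(p)$ bounded for every graph covered by Theorem~\ref{thm: main}?
\end{question}

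Finally, our formula turns the critical bias into a static quantity, which can be studied without reference to the game.

\begin{question}
Is $\beta(\Lambda)$ rational for every periodic lattice of dimension at least three? Which numbers occur as $\beta(\Lambda)$ for some transitive graph?
\end{question}

\end{document}
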